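\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Str}{\mathrm{Str}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Tensor modules over Witt superalgebras: a short proof]{A short proof of the simplicity theorem for tensor modules over Witt superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xue and Wang decided when a tensor module $P\otimes M$ over $W_{m,n}^+$ or $W_{m,n}$ is simple and found its simple subquotients. Here $P$ is a simple module over the Weyl superalgebra and $M$ is a simple weight $\gl(m,n)$-module. We give a short proof of their theorem that treats even and odd variables together. A four-term identity shows that $P\otimes M$ is simple unless it is a term of a de Rham complex, and Cartan's homotopy formula describes the terms of such a complex. The proof also works when $M$ is not a weight module.

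\vspace{0.3cm}
\noindent{\it Keywords}: Witt superalgebra, tensor module, de Rham complex

\noindent{\it MSC2020}: 17B10, 17B65, 17B66
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$ and write $\Z_+=\{0,1,2,\dots\}$ and $\N=\{1,2,\dots\}$. Fix $m,n\in\Z_+$ with $m+n\geq1$, and put
\[
A_{m,n}^+=\C[t_1,\dots,t_m]\otimes\Lambda(\xi_1,\dots,\xi_n),\qquad
A_{m,n}=A_{m,n}^+[t_1^{-1},\dots,t_m^{-1}].
\]
The superderivations of these algebras form the Witt superalgebras $W_{m,n}^+$ and $W_{m,n}$. Their differential operators form the Weyl superalgebras $K_{m,n}^+$ and $K_{m,n}$. A module $P$ over the Weyl superalgebra and a $\gl(m,n)$-module $M$ give a tensor module $F(P,M)=P\otimes M$ over the Witt superalgebra.

Tensor modules go back to Shen \cite{Sh}. They appear in the classifications of simple weight modules in \cite{BF,GS} for $n=0$ and in \cite{BFIK,CLX,LX,XL} for general $n$, so one needs to know when they are simple. For $n=0$ this was settled by Eswara Rao \cite{E} for tensor fields on a torus, by Tan and Zhao \cite{TZ} for one-dimensional $M$, and by Liu, L\"u and Zhao \cite{LLZ} in general. Billig, Nilsson and Zaidan \cite{BNZ} obtained an analogue for affine varieties. For recent work on other algebras of vector fields, see \cite{HL,HLW,LZZ}.

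The theorem reproved here is due to Xue and Wang \cite{XW}. It covers all $m,n$ and all simple weight modules $M$, and we restate it as Corollary \ref{XW}. Their proof analyzes the actions of $\gl_m$ and $\gl_n$ separately. It relies on the description of simple $\gl(m,n)$-modules in \cite{CM}, the classification of $\mathfrak{sl}_n$-modules with one-dimensional weight spaces in \cite{BBL}, the theorem of \cite{TZ}, and coordinate computations with the differential. We know of no other proof in this generality.

Our proof needs none of these ingredients. Let $\D$ be the Weyl superalgebra with the parities of the variables reversed. One identity (Lemma \ref{identity}) shows that if $F(P,M)$ is not simple, then certain quadratic elements annihilate $M$. The main point is that these elements generate the whole kernel of the oscillator map $U(\gl(m,n))\to\D$ (Lemma \ref{kernel}). Hence $M$ is a graded component of a $\D$-module, and $F(P,M)$ is a term of a de Rham complex. The results on subquotients then follow from Cartan's formula and from the observation that a proper submodule contains no nonzero subspace stable under multiplication by functions. Weights enter only when the exceptional modules are listed, so we obtain the theorem for every simple $M$.

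Several ideas are borrowed. Quadratic operators are extracted from products of two vector fields in \cite{LLZ,XW}, and Lemma \ref{identity} is a polarized super version of that device. For $n=0$, polarized operators of this kind occur in \cite{BNZ}, as does the strategy of recovering the action of functions. Cai, L\"u and Xue \cite[Section 2.5]{CLX}, in quoting the theorem from \cite{XW}, already express the exceptional weight modules and the differential through $\D$. We adopt their term \emph{fundamental module}. Differential and integral forms on supermanifolds are classical \cite{BL}, and Lemma \ref{kernel} is modelled on the fact that the $2\times2$ minors generate the ideal of a Segre variety.

Section 2 introduces the fundamental modules. Section 3 proves that $F(P,M)$ is simple for all other simple $M$ (Theorem \ref{simple}). Section 4 finds the simple subquotients for fundamental $M$ (Theorem \ref{subquotients}) and deduces the theorem of Xue and Wang.

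\section{Preliminaries}

Modules and submodules are $\Z_2$-graded. We write $M\simeq M'$ if $M$ is isomorphic to $M'$ or to its parity change. An element whose parity $|\cdot|$ occurs in a formula is homogeneous. Brackets are supercommutators, and tensor products obey the sign rule.

\vspace{3mm}\noindent 2.1 {\bf Witt and Weyl superalgebras.}
The polynomial and Laurent cases are treated together: $(\A,\W,\K)$ stands for either $(A_{m,n}^+,W_{m,n}^+,K_{m,n}^+)$ or $(A_{m,n},W_{m,n},K_{m,n})$. Put
\[
(x_1,\dots,x_{m+n})=(t_1,\dots,t_m,\xi_1,\dots,\xi_n),\qquad
\partial_i=\frac{\partial}{\partial x_i},
\]
and let $|i|=|x_i|$ and $s_{ij}=(-1)^{|i||j|}$. Indices run from $1$ to $m+n$ unless stated otherwise. Then $\W=\bigoplus_j\A\partial_j$, and $\K$ is generated by $\A$ and the $\partial_i$. For $f\in\A$ we distinguish the product $\partial_if\in\K$ from the derivative $\partial_i(f)=[\partial_i,f]$. The $\K$-module $\A\cong\K/\sum_i\K\partial_i$ is simple, because a nonzero submodule contains a nonzero polynomial and hence contains $1$.

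The next lemma is standard.

\begin{lemma}\label{density}
Let $P$ be a simple $\K$-module and $V$ a vector space. Every $\K$-stable subspace of $P\otimes V$ equals $P\otimes V'$ for a subspace $V'\subset V$.
\end{lemma}
\begin{proof}
The involution $\epsilon=\prod_{i>m}(1-2x_i\partial_i)\in\K$ commutes with the even part of $\K$ and anticommutes with the odd part. Its product with the parity operator of $P$ is an even $\K$-linear involution of $P$, so it equals $\pm1$. Thus every $\K$-stable subspace of $P$ is graded, and $P$ is simple as an ungraded module. Since $\K$ has countable dimension, Dixmier's form of Schur's lemma gives $\mathrm{End}_\K(P)=\C$. Now apply the Jacobson density theorem.
\end{proof}

\vspace{3mm}\noindent 2.2 {\bf The general linear Lie superalgebra.}
Let $E_{ij}$ be the matrix units of $\gl(m,n)$, of parity $|i|+|j|$. In $U=U(\gl(m,n))$ define
\[
G_{ji}=\delta_{ij}-s_{ij}E_{ij},\qquad
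Q_{ijkl}=G_{ji}E_{kl}+s_{ik}G_{jk}E_{il}.
\]
Up to parity, the trivial module $\C$ is the only simple module killed by all $E_{ij}$. Likewise the one-dimensional supertrace module $\Str$ is the only simple module killed by all $G_{ji}$. Note that $\C\not\simeq\Str$.

Let $\D$ be the superalgebra with generators $\theta_i,\iota_i$ of parity $|i|+1$ and relations
\[
[\theta_i,\theta_j]=[\iota_i,\iota_j]=0,\qquad[\iota_j,\theta_i]=\delta_{ij}.
\]
Give it the $\Z$-grading $\D=\bigoplus_p\D_p$ with $\deg\theta_i=1$ and $\deg\iota_i=-1$. Call a sequence of indices \emph{reduced} if it is weakly increasing and repeats no index $\leq m$. The monomials $\theta_{i_1}\cdots\theta_{i_p}\iota_{j_1}\cdots\iota_{j_q}$ in which both sequences are reduced form a basis of $\D$. The same is true with the $\iota$'s on the left. In particular,
\begin{equation}\label{Dpm}
\D_{-1}=\sum_j\D_0\iota_j,\qquad \D_1=\sum_i\D_0\theta_i.
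\end{equation}
Composing the oscillator homomorphism $E_{ij}\mapsto\theta_i\iota_j$ with the parity automorphism gives a homomorphism $\phi:U\to\D_0$ with
\begin{equation}\label{phi}
\phi(E_{ij})=(-1)^{|i|+|j|}\theta_i\iota_j,\qquad \phi(G_{ji})=\iota_j\theta_i.
\end{equation}

\begin{lemma}\label{kernel}
The map $\phi:U\to\D_0$ is surjective, and its kernel is the two-sided ideal $J$ generated by the $Q_{ijkl}$.
\end{lemma}
\begin{proof}
By \eqref{phi}, $\phi(Q_{ijkl})=(-1)^{|k|+|l|}\iota_j[\theta_i,\theta_k]\iota_l=0$. So $\phi$ factors through $U/J$.

Filter $U/J$ by the length of monomials. In the associated graded algebra the symbols $\bar E_{ij}$ supercommute, and the leading part of $Q_{ijkl}$ gives
\[
s_{ij}\bar E_{ij}\bar E_{kl}+s_{ik}s_{kj}\bar E_{kj}\bar E_{il}=0.
\]
Hence the first indices and the second indices of a monomial in the symbols can be permuted independently, at the cost of a sign. If $i=k\leq m$ or $j=l\leq m$, the relation reads $2\bar E_{ij}\bar E_{kl}=0$. Therefore $U/J$ is spanned by the monomials $E_{i_1j_1}\cdots E_{i_pj_p}$, $p\geq0$, in which both sequences are reduced. The image of such a monomial is
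\[
\pm\theta_{i_1}\cdots\theta_{i_p}\iota_{j_1}\cdots\iota_{j_p}+\text{shorter monomials}.
\]
These images form a basis of $\D_0$, so $U/J\cong\D_0$.
\end{proof}

\vspace{3mm}\noindent 2.3 {\bf Fundamental modules.}
A nonzero $\Z$-graded $\D$-module $\Omega=\bigoplus_k\Omega^k$ is \emph{graded-simple} if its only $\Z$-graded submodules are $0$ and $\Omega$. In that case
\begin{equation}\label{generate}
\D_pv=\Omega^{k+p}\quad\text{for every nonzero homogeneous }v\in\Omega^k.
\end{equation}
Taking $p=0$ shows that each nonzero $\Omega^k$ is a simple $\gl(m,n)$-module through $\phi$. The modules obtained in this way are called \emph{fundamental}.

\begin{lemma}\label{fundamental}
A simple $\gl(m,n)$-module $M$ is fundamental if and only if it is killed by all $Q_{ijkl}$.
\end{lemma}
\begin{proof}
Necessity follows from $\phi(Q_{ijkl})=0$. Conversely, if $JM=0$, then $M$ is a simple $\D_0$-module by Lemma \ref{kernel}. The $\Z$-graded module $\D\otimes_{\D_0}M$ is generated by its degree zero part, which is $M$. Let $\Omega$ be its quotient by the sum of all $\Z$-graded submodules that vanish in degree zero. Then $\Omega^0=M$. A nonzero $\Z$-graded submodule of $\Omega$ meets $M$, so it contains $M$ and equals $\Omega$.
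\end{proof}

\begin{lemma}\label{ends}
Let $\Omega$ be graded-simple and $\Omega^k\neq0$.
\begin{itemize}
\item[(1)] If $\Omega^{k-1}\neq0$, the $\iota_j$ have zero joint kernel on $\Omega^k$. If $\Omega^{k+1}\neq0$, the $\theta_i$ have zero joint kernel on $\Omega^k$.
\item[(2)] $\Omega^{k-1}=0$ if and only if $\Omega^k\simeq\C$, and $\Omega^{k+1}=0$ if and only if $\Omega^k\simeq\Str$.
\end{itemize}
\end{lemma}
\begin{proof}
The joint kernels are $\Z_2$-graded, so (1) follows from \eqref{Dpm} and \eqref{generate}. If $\Omega^{k-1}=0$, every $\theta_i\iota_j$ kills $\Omega^k$. If $\Omega^{k-1}\neq0$, two applications of (1) show that some $\theta_i\iota_j$ does not. By \eqref{phi} this proves the first half of (2). For the second half, use $\iota_j\theta_i=\phi(G_{ji})$ in the same way.
\end{proof}

\vspace{3mm}\noindent 2.4 {\bf Fundamental weight modules.}
This subsection is needed only to express the results in the notation of \cite{XW}. A $\gl(m,n)$-module is a weight module if the $E_{ii}$ are simultaneously diagonalizable on it. Let $V$ be a simple module over $\gl_m\oplus\gl_n$, let $E_{ij}$ act on it by zero for $i\leq m<j$, and induce to $\gl(m,n)$. The result is the Kac module of $V$. It has a unique simple quotient \cite[Theorem 4.1]{CM}, denoted by $L(V)$. Put $V(r)=\Lambda^r(\C^m)$.

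For $\lambda\in\C^n$ let $X(\lambda)=X_1\times\dots\times X_n$, where $X_j$ is $\lambda_j+\Z$, $\Z_+$ or $-\N$ according as $\lambda_j\notin\Z$, $\lambda_j\in\Z_+$ or $\lambda_j\in-\N$. Following \cite{BBL}, let $W(\lambda)$ have the basis $y(\mu)$, $\mu\in X(\lambda)$, with
\[
\theta_{m+j}\,y(\mu)=y(\mu+\varepsilon_j),\qquad
\iota_{m+j}\,y(\mu)=\mu_j\,y(\mu-\varepsilon_j)\qquad(1\leq j\leq n).
\]
Here the $\varepsilon_j$ are the unit vectors, and $y(\mu)=0$ for $\mu\notin X(\lambda)$. Let $N(\lambda)$ be the $\gl_n$-module spanned by the $y(\mu)$ with $\sum_j\mu_j=\sum_j\lambda_j$.

For $i\leq m$ let $\theta_i$ and $\iota_i$ act on $\Lambda(\C^m)$ by exterior multiplication and contraction. Then
\[
\Omega(\lambda)=\Lambda(\C^m)\otimes W(\lambda)
\]
is a $\Z$-graded $\D$-module, where $V(r)\otimes y(\mu)$ has parity $r$ and degree $r+\sum_j(\mu_j-\lambda_j)$. Its standard basis vectors have distinct weights, and the generators lead from any one of them to any other. So $\Omega(\lambda)$ is graded-simple. The case $m=0$ shows that $N(\lambda)$ is simple.

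Call a pair $(r;\lambda)$ with $0\leq r\leq m$ \emph{admissible} if $r=m$ or $\lambda=\mathbf0$. Write $\mathbf1=(1,\dots,1)\in\C^n$.

\begin{lemma}\label{weight}
Up to parity, the fundamental weight modules are exactly the modules
\[
\Omega(\lambda)^r\simeq L(V(r)\otimes N(\lambda)),\qquad(r;\lambda)\text{ admissible}.
\]
Such a module is $\simeq\C$ exactly when $(r;\lambda)=(0;\mathbf0)$, and $\simeq\Str$ exactly when $(r;\lambda)=(m;-\mathbf1)$.
\end{lemma}
\begin{proof}
If $(r;\lambda)$ is admissible, then $r$ is the largest exterior degree in $\Omega(\lambda)^r$. So the $E_{ij}$ with $i\leq m<j$ kill the subspace $V(r)\otimes N(\lambda)$, and the simple module $\Omega(\lambda)^r$ is a quotient of the Kac module, up to parity. The last assertion follows by comparing weights and using $\Omega(\mathbf0)^{-1}=\Omega(-\mathbf1)^{m+1}=0$.

Let $M$ be a fundamental weight module and $\nu=(\nu_1,\dots,\nu_m,\lambda)$ one of its weights. For $i\leq m$ the element $\theta_i\iota_i$ is idempotent, so $\nu_i\in\{0,1\}$. Thus $\nu$ is also a weight of some $\Omega(\lambda)^k$. Up to parity, both $M$ and $\Omega(\lambda)^k$ are simple quotients of the weight module
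\[
\D_0\Big/\sum_i\D_0(\theta_i\iota_i-\nu_i).
\]
The elements of weight zero in $\D_0$ are polynomials in the $\theta_i\iota_i$, so the $\nu$-weight space of this module is spanned by its generator. The sum of all proper submodules misses that space and is therefore proper. Hence $M\simeq\Omega(\lambda)^k$.

Finally, choose $V(r)\otimes y(\mu)\subset\Omega(\lambda)^k$ with $\mu\in X(\lambda)$ and $r\leq m$ maximal. Then $\Omega(\lambda)^k=\Omega(\mu)^r$. If $r<m$, no $\mu-\varepsilon_j$ lies in $X(\lambda)$, which forces $\mu=\mathbf0$. So $(r;\mu)$ is admissible.
\end{proof}

\section{Simplicity of $F(P,M)$}

Let $P$ be a $\K$-module and $M$ a $\gl(m,n)$-module. By definition, $F(P,M)$ is the $\K\otimes U$-module $P\otimes M$, on which $\W$ acts through the Lie superalgebra homomorphism \cite{LX,XW}
\begin{equation}\label{pi}
\pi:\W\to\K\otimes U,\qquad
\pi(f\partial_j)=f\partial_j+\sum_i(-1)^{|i|(|f|+|i|)}\partial_i(f)E_{ij}.
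\end{equation}
We omit the sign $\otimes$ in $\K\otimes U$, so elements of $\K$ and $U$ supercommute. For $X\in\W$ and $f\in\A$, formula \eqref{pi} and the Leibniz rule give
\begin{gather}
\pi(\partial_j)=\partial_j,\qquad\pi(x_i\partial_j)=x_i\partial_j+E_{ij},\qquad[\pi(X),f]=X(f),\label{basic}\\
\pi(x_kf\partial_l)=x_k\pi(f\partial_l)+(-1)^{|f||l|}E_{kl}f.\label{leibniz}
\end{gather}
Put $\ell_j(f)=(-1)^{|f||j|}\pi(f\partial_j)$. Moving the functions in \eqref{pi} to the right, we get
\begin{equation}\label{ell}
\ell_j(f)=\partial_jf-\partial_j(f)+\sum_is_{ij}E_{ij}\partial_i(f)=\partial_jf-\sum_iG_{ji}\partial_i(f).
\end{equation}

From now on $P$ and $M$ are simple.

\begin{lemma}\label{functions}
Let $F'$ be a proper $\W$-submodule of $F=F(P,M)$.
\begin{itemize}
\item[(1)] If $w\in F$ and $\A w\subset F'$, then $w=0$.
\item[(2)] If $F'\neq0$, then $\A F'=F$.
\end{itemize}
\end{lemma}
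\begin{proof}
Since $[\pi(X),f]=X(f)$, the graded subspaces
\[
\{w\in F\mid\A w\subset F'\}\subset F'\subset\A F'
\]
at the two ends are stable under both $\A$ and $\W$. By \eqref{basic} they are stable under $\K$ and all $E_{ij}$. By Lemma \ref{density} each has the form $P\otimes M'$ for a submodule $M'\subset M$, so each is $0$ or $F$.
\end{proof}

\begin{lemma}\label{identity}
Let $X=f\partial_l$ and $s=s_{ik}$. In $\K\otimes U$ we have
\begin{multline*}
\ell_j(1)\pi(x_ix_kX)-\ell_j(x_i)\pi(x_kX)-s\,\ell_j(x_k)\pi(x_iX)+\ell_j(x_ix_k)\pi(X)\\
=(-1)^{|f||l|}Q_{ijkl}f.
\end{multline*}
\end{lemma}
\begin{proof}
Put $Y=\pi(X)$ and $T_a=(-1)^{|f||l|}E_{al}f$. By \eqref{leibniz} and \eqref{ell}, the left side equals
\begin{align*}
&\partial_j(x_ix_kY+x_iT_k+s\,x_kT_i)\\
&\quad-(\partial_jx_i-G_{ji})(x_kY+T_k)\\
&\quad-s\,(\partial_jx_k-G_{jk})(x_iY+T_i)\\
&\quad+(\partial_jx_ix_k-G_{ji}x_k-s\,G_{jk}x_i)Y,
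\end{align*}
where all products are taken in $\K\otimes U$. The terms beginning with $\partial_j$ cancel, since $s\,x_kx_i=x_ix_k$. The other terms containing $Y$ cancel as well. What remains is $G_{ji}T_k+s\,G_{jk}T_i$, which is the right side.
\end{proof}

\begin{theorem}\label{simple}
Let $P$ be a simple $\K$-module and $M$ a simple $\gl(m,n)$-module. If $M$ is not fundamental, then $F(P,M)$ is a simple $\W$-module.
\end{theorem}
\begin{proof}
Suppose $F'$ is a nonzero proper submodule of $F=F(P,M)$, and let $Q=Q_{ijkl}$. By Lemma \ref{identity}, $F'$ is stable under $fQ=\pm Qf$ for every homogeneous $f\in\A$. Thus $\A QF'\subset F'$, and Lemma \ref{functions}(1) gives $QF'=0$. By Lemma \ref{functions}(2), $QF=Q\A F'=\A QF'=0$. So every $Q_{ijkl}$ kills $M$, and $M$ is fundamental by Lemma \ref{fundamental}.
\end{proof}

\section{Subquotients of $F(P,M)$}

Fix a simple $\K$-module $P$ and a graded-simple $\D$-module $\Omega$, and put $F^k=F(P,\Omega^k)$. The superalgebra $\K\otimes\D$ acts on $P\otimes\Omega=\bigoplus_kF^k$. The de Rham differential is the odd element
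\[
d=\sum_i\theta_i\partial_i=\sum_i\partial_i\theta_i.
\]
It maps $F^k$ to $F^{k+1}$. We have $d^2=0$, because the summands of $d$ are odd and supercommute. The defining relations give
\begin{equation}\label{comm}
[\iota_j,d]=\partial_j,\qquad[d,f]=\sum_i\theta_i\partial_i(f)\quad(f\in\A).
\end{equation}

\begin{lemma}[Cartan's formula]\label{cartan}
On $P\otimes\Omega$ we have
\[
\ell_j(f)=(-1)^{|j|}d\,\iota_jf+(-1)^{|f|}\iota_jf\,d=(-1)^{|j|}[d,\iota_jf].
\]
\end{lemma}
\begin{proof}
By \eqref{ell}, \eqref{phi} and \eqref{comm},
\[
\ell_j(f)=[\iota_j,d]f-\iota_j[d,f]
=\big(\iota_jd+(-1)^{|j|}d\iota_j\big)f-\iota_j\big(df-(-1)^{|f|}fd\big).
\]
The two terms $\iota_jdf$ cancel.
\end{proof}

Since $d^2=0$, it follows that $d$ supercommutes with $\W$. Its product with the parity operator therefore commutes with $\W$. So
\[
B^k=dF^{k-1}\quad\subset\quad Z^k=F^k\cap\ker d
\]
are submodules of $F^k$. We have
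\begin{equation}\label{BZ}
F^k/Z^k\simeq B^{k+1},\qquad\W Z^k\subset B^k,
\end{equation}
where the inclusion comes from Lemma \ref{cartan}.

\begin{lemma}\label{maximal}
Suppose $\Omega^k\neq0$ and $\Omega^{k+1}\neq0$.
\begin{itemize}
\item[(1)] $Z^k\neq F^k$.
\item[(2)] Let $F'$ be a proper submodule of $F^k$ containing $B^k$. If $w\in F^k$ and $\W w\subset F'$, then $w\in Z^k$.
\end{itemize}
\end{lemma}
\begin{proof}
(1). If $d$ killed $F^k$, so would every $\theta_i=[d,x_i]$, contrary to Lemma \ref{ends}(1).

(2). For homogeneous $f\in\A$, Cartan's formula gives
\[
\pm f\iota_j\,dw=\ell_j(f)w-(-1)^{|j|}d(\iota_jfw)\in F'+B^k=F'.
\]
By Lemma \ref{functions}(1), $\iota_jdw=0$ for all $j$. Lemma \ref{ends}(1), applied to $\Omega^{k+1}$, now gives $dw=0$.
\end{proof}

\begin{theorem}\label{subquotients}
Let $P$ be a simple $\K$-module, let $M=\Omega^k$ be a fundamental module, and put $F=F(P,M)$.
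\begin{itemize}
\item[(1)] If $M\not\simeq\Str$, then $Z^k=\{w\in F\mid\W w\subset B^k\}$, and $F/Z^k\simeq B^{k+1}$ is simple.
\item[(2)] If $M\not\simeq\C$, then $B^k$ is simple.
\item[(3)] If $M\not\simeq\C$ and $M\not\simeq\Str$, then $F$ is not simple.
\item[(4)] If $M\simeq\C$, then $F\simeq P$ is simple if and only if $P\not\simeq\A$ as $\K$-modules. The $\W$-module $\A/\C$ is simple.
\item[(5)] If $M\simeq\Str$, then $B^k=(\sum_i\partial_iP)\otimes M$, and $\W$ acts trivially on $F/B^k$. In this case $F$ is simple if and only if $P=\sum_i\partial_iP$.
\item[(6)] Up to parity, the simple subquotients of $F$ are $B^k$ (if $M\not\simeq\C$), $B^{k+1}$ (if $M\not\simeq\Str$), and the trivial module (if $Z^k\neq B^k$).
\end{itemize}
\end{theorem}
\begin{proof}
(1). By Lemma \ref{ends}(2), $\Omega^{k+1}\neq0$, so Lemma \ref{maximal} applies. It shows that $Z^k$ is proper and contains every proper submodule that contains $B^k$. Hence $F/Z^k$ is simple. Taking $F'=B^k$ in Lemma \ref{maximal}(2) shows that $\W w\subset B^k$ implies $w\in Z^k$. The converse is in \eqref{BZ}.

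(2). Here $\Omega^{k-1}\neq0$, and $\Omega^{k-1}\not\simeq\Str$ because $\Omega^k\neq0$. Apply (1) to $\Omega^{k-1}$.

(3). By (1) and (2), $0\neq B^k\subset Z^k\neq F$.

(4). Here $B^k=0$. By (1), $F$ is simple if and only if $Z^k=0$, and $Z^k$ is the joint kernel of the $\partial_i$ on $P$. If this kernel is nonzero, then up to parity $P$ is a quotient of the simple $\K$-module $\K/\sum_i\K\partial_i\cong\A$. So $P\simeq\A$. Conversely, for $P=\A$ the kernel is $\C$, and $\A/\C$ is simple by (1).

(5). Here $Z^k=F$, so $\W F\subset B^k$ by \eqref{BZ}. In particular $\sum_i\partial_iF\subset B^k$. The opposite inclusion follows from $d=\sum_i\partial_i\theta_i$. Since $B^k$ is simple by (2), $F$ is simple if and only if $F=B^k$.

(6). In the filtration $0\subset B^k\subset Z^k\subset F$, the first and last factors are zero or simple as described above. On the middle factor $\W$ acts trivially. Every simple subquotient of $F$ is a subquotient of one of these three factors.
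\end{proof}

We now specialize to weight modules. For admissible $(r;\lambda)$ take $\Omega=\Omega(\lambda)$, identify $L(V(r)\otimes N(\lambda))$ with $\Omega(\lambda)^r$ up to parity, and put
\[
F(P,r,\lambda)=B^r,\qquad
\widetilde F(P,r,\lambda)=\{w\in F^r\mid\W w\subset B^r\}.
\]
These are the submodules with the same names in \cite{XW}. Indeed, rescale $V(p)\otimes W(\lambda)$ by $(-1)^{p(p+1)/2}$. This turns the action \eqref{phi} into that of \cite[Lemma 4.1]{XW}. It turns $d$ into the map $\sigma_\lambda$ of \cite{XW}, multiplied by $(-1)^{|u|+p+1}$ on $u\otimes V(p)\otimes W(\lambda)$. These signs change neither the kernel nor the image.

The following statement comprises the final theorem of Section 3, Lemma 4.4 and Theorem 4.8 of \cite{XW}, numbered as in the arXiv version.

\begin{corollary}[Xue--Wang]\label{XW}
Let $P$ be a simple $\K$-module and $M$ a simple weight $\gl(m,n)$-module. Then $F=F(P,M)$ is simple unless $M\simeq L(V(r)\otimes N(\lambda))$ for an admissible pair $(r;\lambda)$. For such $M$ the following hold.
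\begin{itemize}
\item[(1)] If $(r;\lambda)\neq(m;-\mathbf1)$, then $\widetilde F(P,r,\lambda)=F\cap\ker\sigma_\lambda$, and the quotient $F/\widetilde F(P,r,\lambda)$ is simple.
\item[(2)] If $(r;\lambda)\neq(0;\mathbf0)$, then $F(P,r,\lambda)$ is simple.
\item[(3)] If $(r;\lambda)$ is neither $(0;\mathbf0)$ nor $(m;-\mathbf1)$, then $F$ is not simple.
\item[(4)] If $(r;\lambda)=(0;\mathbf0)$, then $F\simeq P$ is simple if and only if $P\not\simeq\A$. The module $\A/\C$ is simple.
\item[(5)] If $(r;\lambda)=(m;-\mathbf1)$, then $F$ is simple if and only if $P=\sum_i\partial_iP$. If this equality fails, $F/F(P,m,\lambda)$ is a nonzero trivial module.
\end{itemize}
\end{corollary}
\begin{proof}
Combine Theorems \ref{simple} and \ref{subquotients} with Lemma \ref{weight}.
\end{proof}

\begin{remark}
For $n\geq2$ there are fundamental modules that are not weight modules, so the list in Corollary \ref{XW} does not suffice for general $M$. The element $\theta_{m+1}\iota_{m+2}-1$ has no left inverse in $\D_0$, since its leading term is not a zero divisor in the associated graded algebra. Hence $\D_0/\D_0(\theta_{m+1}\iota_{m+2}-1)$ has a simple quotient, which is fundamental by Lemma \ref{fundamental}. There the root vector $E_{m+1,m+2}$ fixes a nonzero vector, and this cannot happen in a weight module.
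\end{remark}

\end{document}
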